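# A short proof of the Podestà–Verdiani theorem on positively curved 7-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Verdiani proved that a simply connected, positively curved 7-manifold of cohomogeneity one is diffeomorphic to $S^7$ if the semisimple part of the acting group has dimension greater than six. We give a short proof that does not enumerate the possible groups. Curvature is used once, to show that the two singular isotropy algebras generate the Lie algebra of the group. If they also span it, the manifold is a join of two spheres. If they do not, a dimension count identifies the adjoint action of $SU(3)$ on $S^7$.

## 1. Introduction

**Theorem.** *Let $M$ be a closed, simply connected Riemannian 7-manifold of positive sectional curvature. Let a compact connected Lie group $G$ act on $M$ isometrically, almost effectively and with cohomogeneity one. If $\dim G\ge 8$, then $M$ is equivariantly diffeomorphic to $S^7$ with a linear action.*

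This contains the main theorem of Podestà and Verdiani [PV], which says that $M$ is diffeomorphic to $S^7$ if the semisimple part of the compact group $G$ has dimension greater than 6. Indeed, one may pass to the identity component of $G$. Compact simple Lie algebras have dimension 3 or at least 8, so their hypothesis gives $\dim G\ge8$.

Simple connectivity is a standing assumption in [PV, §2], and $\mathbb{RP}^7$ shows that it is needed. Without it, the Theorem applies to the universal cover. The bound 8 is sharp, because some positively curved Eschenburg spaces have cohomogeneity one under a 7-dimensional group [GWZ, Introduction].

**Previous work.** The proof in [PV] is organized by the ranks of $G$ and of the principal isotropy group, and it examines ten groups of dimension at least 8 in turn. It uses the Grove–Searle theorems on maximal symmetry rank and on large fixed point sets [GS1, GS2], Frankel's theorem, a criterion for orbits to be totally geodesic, and tables of maximal subalgebras.

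The Theorem as stated above follows from the classification of Grove, Wilking and Ziller [GWZ], which Wulle [Wu] extended to quasipositive curvature. Another route combines the primitivity results of [GWZ] with Hoelscher's classification of simply connected cohomogeneity one 7-manifolds [Ho]. Wilking's theorem on isometry groups of dimension at least $2\dim M-6$ [W1] gives a related conclusion up to homotopy. These results are much more general, and their proofs are long.

**What is new.** The contribution is the proof, which uses none of the results just listed. Its main step, in §5, replaces the enumeration of groups and subgroups by one observation. If the singular isotropy algebras generate $\mathfrak g$ but do not span it, then the bracket gives a nonzero invariant trilinear form on three modules of total dimension at most six. So either one of the modules is a line or all three are planes, and each alternative is settled in a few lines.

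Beyond textbook geometry and Lie theory, we use only two classical facts, which [PV] also uses: the description of cohomogeneity one manifolds by group diagrams, and the list of transitive actions on spheres. Neither involves curvature. The Lemma in §3 is known, and we prove it in full.

## 2. Two classical facts

Gothic letters denote Lie algebras, and $K^\circ$ is the identity component of $K$.

**Group diagrams** (see [GWZ, §1] or [Ho, §1]). After scaling the metric, there is a unit speed geodesic $\gamma:\mathbb R\to M$, orthogonal to all orbits, such that $\gamma([0,1])$ meets each orbit once. The points $\gamma(t)$ with $t\notin\mathbb Z$ all have the same isotropy group $H$, and $\dim G/H=6$.

For $i\in\mathbb Z$, the isotropy group $K_i$ of $\gamma(i)$ acts transitively on the unit sphere normal to the orbit, with stabilizer $H$ at $\dot\gamma(i)$. Since $M$ is simply connected, this sphere $K_i/H$ has dimension $l_i\geq1$. The manifold $M$ is the union of disc bundles over $G/K_0$ and $G/K_1$, glued along their common boundary $G/H$. The *diagram* $H\subset K_0,K_1\subset G$ determines $M$ up to equivariant diffeomorphism.

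Let $N_i$ be the kernel of the surjection $\pi_1(G/H)\to\pi_1(G/K_i)$. It is the image of $\pi_1(K_i/H)$. Van Kampen's theorem gives $\pi_1(M)=\pi_1(G/H)/N_0N_1$, so
$$\pi_1(G/H)=N_0N_1. \tag{1}$$

An element of $H$ that acts trivially on $\mathfrak g/\mathfrak h$ acts trivially on $T_{\gamma(1/2)}M$, and hence on $M$. Thus our hypotheses give
$$\mathfrak h\ \text{ acts faithfully on }\ \mathfrak g/\mathfrak h,\qquad \dim\mathfrak h\ge2. \tag{2}$$

**Transitive actions on spheres** ([MS, Bo, Po]). A transitive action of a compact connected Lie group on a sphere $S^l$ is equivalent to a linear action. For $1\le l\le6$, the effective ones are the standard actions of

- $SO(l+1)$ on $S^l$ and $G_2$ on $S^6$, whose isotropy representations are irreducible;
- $SU(n)$ and $U(n)$ on $S^{2n-1}$, for $n=2,3$.

It follows that, for a subalgebra $\mathfrak c$,
$$\mathfrak h\subsetneq\mathfrak c\subsetneq\mathfrak k_i\quad\Longrightarrow\quad l_i\text{ is odd and }\dim\mathfrak c/\mathfrak h=1. \tag{3}$$
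Indeed, only the unitary cases can occur. For $SU(2)$, note that $\mathfrak{su}(2)$ has no 2-dimensional subalgebra. In the other three cases, the isotropy representation is the sum of the Hopf line and the irreducible module $\mathbb C^{n-1}$. The latter cannot be $\mathfrak c/\mathfrak h$, because the contact distribution of $S^{2n-1}$ is not integrable.

## 3. The use of curvature

The following lemma is a form of *linear primitivity* [GWZ, Lemma 2.2], which is derived there from work of Wilking [W2]. We prove it using a concave function introduced by Verdiani and Ziller [VZ].

**Lemma.** *The subalgebras $\mathfrak k_0$ and $\mathfrak k_1$ generate $\mathfrak g$.*

*Proof.* Let $\mathfrak l$ be the subalgebra they generate. Since the sphere $K_i/H$ is connected, some $w_i\in K_i^\circ$ sends $\dot\gamma(i)$ to $-\dot\gamma(i)$. Then $\operatorname{Ad}(w_i)$ exchanges $\mathfrak k_{i-1}$ and $\mathfrak k_{i+1}$, and it preserves $\mathfrak l$ if $\mathfrak k_i\subset\mathfrak l$. By induction, $\mathfrak l$ contains $\mathfrak k_i$ for all $i\in\mathbb Z$. Suppose that $\mathfrak l\neq\mathfrak g$, and choose a linear form $\lambda\ne0$ on $\mathfrak g$ that vanishes on $\mathfrak l$.

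Each $X\in\mathfrak g$ induces a Jacobi field $X(t)$ along $\gamma$. For $t\notin\mathbb Z$, the map $X\mapsto X(t)$ identifies $\mathfrak g/\mathfrak h$ with $\dot\gamma(t)^\perp$. We can therefore define a nonzero vector $\xi(t)\in\dot\gamma(t)^\perp$ by
$$\langle\xi(t),X(t)\rangle=\lambda(X)\qquad\text{for all }X\in\mathfrak g. \tag{4}$$

The field $\xi$ extends smoothly and without zeros across each $i\in\mathbb Z$. To see this, choose a basis $X_1,\dots,X_6$ of a complement of $\mathfrak h$ whose first $l_i$ members lie in $\mathfrak k_i$. Consider the smooth fields
$$\frac{X_j(t)}{t-i}\quad(j\le l_i),\qquad\qquad X_j(t)\quad(j>l_i).$$
At $t=i$, those of the first kind take the values $X_j'(i)$, which span the tangent space of the normal sphere at $\dot\gamma(i)$. Those of the second kind span the tangent space of the orbit. So together they form a smooth frame of $\dot\gamma^\perp$ near $i$. Since $\lambda(\mathfrak k_i)=0$, the inner products of $\xi$ with this frame are constants, not all zero. This gives the extension.

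For $t\notin\mathbb Z$ we have $X'=SX$, where $S$ is the shape operator of the orbit. It is symmetric and satisfies the Riccati equation $S'+S^2+R=0$, where $R=R(\cdot,\dot\gamma)\dot\gamma$ is positive definite on $\dot\gamma^\perp$. Differentiating (4) gives $\xi'=-S\xi$. Hence $u=|\xi|^2$ satisfies
$$u'=-2\langle S\xi,\xi\rangle,\qquad u''=6|S\xi|^2+2\langle R\xi,\xi\rangle .$$
By the Cauchy–Schwarz inequality,
$$u^{5/2}\,(u^{-1/2})''=\tfrac34(u')^2-\tfrac12uu''=3\big(\langle S\xi,\xi\rangle^2-|S\xi|^2|\xi|^2\big)-|\xi|^2\langle R\xi,\xi\rangle<0$$
for $t\notin\mathbb Z$. Thus $u^{-1/2}$ is a smooth, positive, strictly concave function on all of $\mathbb R$, which is impossible. ∎

We now prove the Theorem, according to whether or not the vector space $\mathfrak k_0+\mathfrak k_1$ is all of $\mathfrak g$.

## 4. The case $\mathfrak k_0+\mathfrak k_1=\mathfrak g$: joins

Suppose first that one of $K_0,K_1$ equals $G$, say $K_0=G$. Then $l_0=6$, so (3) forces $K_1=G$. This is the diagram of the unit sphere in the representation $T_{\gamma(0)}M\oplus\mathbb R$, and we are done.

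Otherwise, neither of $\mathfrak k_0,\mathfrak k_1$ contains the other. Put $d=\dim\big((\mathfrak k_0\cap\mathfrak k_1)/\mathfrak h\big)$, so that $l_0+l_1-d=6$. If $d>0$, then (3) shows that $l_0$, $l_1$ and $d$ are all odd, which is impossible. Hence $\mathfrak k_0\cap\mathfrak k_1=\mathfrak h$.

The equivariant map
$$G/H\longrightarrow G/K_0\times G/K_1$$
therefore has bijective differential, so it is a covering. By (1) it is surjective on fundamental groups, since $N_1$ maps onto $\pi_1(G/K_0)\times1$ and $N_0$ maps onto $1\times\pi_1(G/K_1)$. So it is a diffeomorphism. In particular $H=K_0\cap K_1$, and restricting to the fibres over each factor gives diffeomorphisms
$$G/K_0\cong K_1/H=S^{l_1},\qquad G/K_1\cong K_0/H=S^{l_0}.$$

Transitive actions on spheres are linear. Hence, for $i=0,1$, the $G$-space $G/K_i$ is the unit sphere of an orthogonal representation $V_i$, and $K_i$ is the stabilizer of a unit vector $v_i\in V_i$. As $G$ is transitive on the product of these two spheres, the arc
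$$(\cos\theta)\,v_0+(\sin\theta)\,v_1,\qquad 0\le\theta\le\pi/2,$$
meets each orbit of the unit sphere $S^7\subset V_0\oplus V_1$ once, and orthogonally. The isotropy groups along it are $K_0$, then $K_0\cap K_1=H$, then $K_1$. So this linear action has the same diagram as $M$, and we are done.

## 5. The case $\mathfrak k_0+\mathfrak k_1\ne\mathfrak g$: the adjoint action of $SU(3)$

Fix an $\operatorname{Ad}$-invariant inner product $Q$ on $\mathfrak g$. Define $\mathfrak h$-modules $\mathfrak q,\mathfrak a_0,\mathfrak a_1,\mathfrak a_2$ as the orthogonal complements in
$$\mathfrak k_0\cap\mathfrak k_1=\mathfrak h\oplus\mathfrak q,\qquad \mathfrak k_i=(\mathfrak k_0\cap\mathfrak k_1)\oplus\mathfrak a_i\quad(i=0,1),\qquad \mathfrak g=(\mathfrak k_0+\mathfrak k_1)\oplus\mathfrak a_2 .$$
Then, as $\mathfrak h$-modules,
$$\mathfrak g/\mathfrak h\cong\mathfrak q\oplus\mathfrak a_0\oplus\mathfrak a_1\oplus\mathfrak a_2 .$$

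By the Lemma, $\mathfrak k_0+\mathfrak k_1$ is not a subalgebra. Since $\mathfrak k_0$ and $\mathfrak k_1$ are subalgebras, this means that $[\mathfrak a_0,\mathfrak a_1]\not\subset\mathfrak k_0+\mathfrak k_1$. So the $\mathfrak h$-invariant trilinear form
$$\tau:\mathfrak a_0\times\mathfrak a_1\times\mathfrak a_2\to\mathbb R,\qquad\tau(x,y,z)=Q([x,y],z),$$
is nonzero. In particular, all three modules $\mathfrak a_j$ are nonzero. Their dimensions add up to at most 6, so either one of them is a line, or all three are planes and $\mathfrak q=0$.

**No $\mathfrak a_j$ is a line.** Suppose that one is. Since $\mathfrak h$ acts by skew-symmetric maps, it acts trivially on this line. Then $\tau$ gives a nonzero invariant pairing of the other two modules, so they have a common irreducible summand $U$. As $1+2\dim U\le6$, we have $\dim U\le2$.

If $\dim U=2$, then $\mathfrak g/\mathfrak h\cong U\oplus U\oplus\mathbb R\oplus\mathbb R$. So $\mathfrak h$ embeds in the 1-dimensional algebra $\mathfrak{so}(U)$, contrary to (2).

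If $\dim U=1$, then each $\mathfrak a_j$ contains a trivial line, and
$$\mathfrak g/\mathfrak h\cong\mathbb R\oplus\mathbb R\oplus\mathbb R\oplus E,\qquad\dim E=3.$$
Since $\mathfrak{so}(3)$ has no 2-dimensional subalgebra, (2) gives $\mathfrak h\cong\mathfrak{so}(E)$, and $E$ is irreducible. For $i=0,1$, the module $\mathfrak k_i/\mathfrak h\cong\mathfrak q\oplus\mathfrak a_i$ therefore has exactly one trivial summand, so it is $\mathbb R$ or $\mathbb R\oplus E$. The second is impossible, because a transitive action on $S^4$ has irreducible isotropy representation. Hence both $\mathfrak k_0$ and $\mathfrak k_1$ normalize $\mathfrak h$. By the Lemma, $\mathfrak h$ is an ideal of $\mathfrak g$. It then acts trivially on $\mathfrak g/\mathfrak h$, again contrary to (2).

**So all three $\mathfrak a_j$ are planes.** By (2), $\mathfrak h$ embeds in $\mathfrak{so}(2)^3$, so it is abelian. Let $\pm\alpha_j$ be its weights on $\mathfrak a_j\otimes\mathbb C$. The invariant form $\tau$ is nonzero on some triple of weight vectors, so for a suitable choice of signs
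$$\alpha_0+\alpha_1+\alpha_2=0 .$$
By (2), these weights have no common kernel and $\dim\mathfrak h\ge2$. Hence $\dim\mathfrak h=2$, and $\alpha_0,\alpha_1$ are linearly independent. In particular no $\alpha_j$ is zero. Thus $\mathfrak h$ is a Cartan subalgebra of $\mathfrak g$, with roots $\pm\alpha_0,\ \pm\alpha_1,\ \pm(\alpha_0+\alpha_1)$. It follows that $\mathfrak g\cong\mathfrak{su}(3)$, and that $\mathfrak k_0$ and $\mathfrak k_1$ arise by adding two different root planes to $\mathfrak h$.

Passing to a finite cover, we may take $G=SU(3)$. Since $l_0=l_1=2$, the groups $N_0$ and $N_1$ are trivial, so $G/H$ is simply connected by (1). Hence $H$ is connected, and so are $K_0$ and $K_1$. After a simultaneous conjugation, $H$ is the diagonal torus and
$$K_0=S(U(2)\times U(1)),\qquad K_1=S(U(1)\times U(2)).$$
This is the diagram of the adjoint action on the unit sphere $S^7\subset\mathfrak{su}(3)$, read along the unit arc of a Weyl chamber. The Theorem is proved. ∎

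## References

[Bo] A. Borel, *Some remarks about Lie groups transitive on spheres and tori*, Bull. Amer. Math. Soc. 55 (1949); and *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris 230 (1950).

[GS1] K. Grove, C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994), 137–142.

[GS2] K. Grove, C. Searle, *Differential topological restrictions by curvature and symmetry*, J. Differential Geom. 47 (1997), 530–559.

[GWZ] K. Grove, B. Wilking, W. Ziller, *Positively curved cohomogeneity one manifolds and 3-Sasakian geometry*, J. Differential Geom. 78 (2008), 33–111.

[Ho] C. A. Hoelscher, *Classification of cohomogeneity one manifolds in low dimensions*, Pacific J. Math. 246 (2010), 129–185; arXiv:0712.1327.

[MS] D. Montgomery, H. Samelson, *Transformation groups of spheres*, Ann. of Math. 44 (1943), 454–470.

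[Po] J. Poncet, *Groupes de Lie compacts de transformations de l'espace euclidien et les sphères comme espaces homogènes*, Comment. Math. Helv. 33 (1959), 109–120.

[PV] F. Podestà, L. Verdiani, *Positively curved 7-dimensional manifolds*, arXiv:dg-ga/9712002 (the version cited here); Quart. J. Math. Oxford 50 (1999), 497–504.

[VZ] L. Verdiani, W. Ziller, *Concavity and rigidity in non-negative curvature*, J. Differential Geom. 97 (2014), 349–375; arXiv:1012.2265.

[W1] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006), 607–668.

[W2] B. Wilking, *A duality theorem for Riemannian foliations in nonnegative sectional curvature*, Geom. Funct. Anal. 17 (2007), 1297–1320.

[Wu] D. Wulle, *Cohomogeneity one manifolds with quasipositive curvature*, arXiv:2204.11652.
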